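\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bfO}{\mathbf{O}}
\newcommand{\Bd}{\dot{\mathbf{B}}}
\newcommand{\Ud}{\dot{\mathbf{U}}}
\newcommand{\UA}{{}_{\A}\dot{\mathbf{U}}}
\newcommand{\OA}{{}_{\A}\mathbf{O}}
\newcommand{\LA}{{}_{\A}\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\End}{End}

\title{Finite generation of quantized reductive monoids via rank one operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

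\begin{document}
\begin{abstract}
We give a short proof of the theorem of Chi and Jacques that the quantized integral coordinate rings of reductive monoids are finitely generated. We let a two-sided cell of Lusztig's canonical basis act on a tensor product of two modules, where it spans a lattice of rank one operators. Finite generation then comes down to extending a linear form from a direct summand.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\subsection{Motivation}
The dual canonical basis spans a $\ZZ[v,v^{-1}]$-algebra whose specialization at $v=1$ is the coordinate ring of a Chevalley group scheme \cite{Lu09}. Chi and Jacques \cite{CJ} consider the subalgebras spanned by suitable unions of two-sided cells. These supply the integral models in their classification of split reductive monoids \cite{CJ2}, and for that purpose they must be shown to be finitely generated. Over $\QQ(v)$ this follows at once from the Peter--Weyl theorem. The difficulty is to avoid denominators, and the aim of this paper is to do so as directly as possible.

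\subsection{Main results}
Fix a based root datum of finite type, with weight lattice $X$, dominant weights $X^+$ and dominance order $\le$. Put $\A\coloneqq\ZZ[v,v^{-1}]$. Write $\Bd=\bigsqcup_{\la\in X^+}\Bd[\la]$ for the canonical basis of the modified quantized enveloping algebra, divided into its two-sided cells. The quantized coordinate ring $\OA$ is free over $\A$ on the dual basis $\{b^*\mid b\in\Bd\}$.

For $P\subset X^+$, let $\OA(P)$ be the $\A$-span of the sets $\Bd[\la]^*\coloneqq\{b^*\mid b\in\Bd[\la]\}$ with $\la\in P$. Base change to a commutative $\A$-algebra $R$ gives ${}_R\bfO(P)\subset{}_R\bfO$. Call $P$ \emph{downward closed} if it contains every dominant weight lying below one of its elements. We prove \cite[Theorem 1.1]{CJ}, with the same generators as in that paper.

\begin{theo}[Corollary \ref{cor:finite}]\label{theo:main}
Let $P\subset X^+$ be a downward closed submonoid generated by $\la_1,\dotsc,\la_m$, and let $R$ be any commutative $\A$-algebra. Then ${}_R\bfO(P)$ is the $R$-subalgebra of ${}_R\bfO$ generated by the finite set $\bigcup_{j=1}^m\Bd[\la_j]^*$.
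\end{theo}

The idea is the following. Let $M$ be the tensor product of the integral Weyl modules of highest weights $\la$ and $\mu$, and let $N\subset M$ be the submodule generated by the highest weight vector. We embed $M$ in a suitable module $V$ and identify $\End(V)$ with $V\otimes V$ by a contravariant form. Then $\Bd[\la]\otimes\Bd[\mu]$ spans $M\otimes M$, while $\Bd[\la+\mu]$ spans $N\otimes N$. A one-line calculation shows that $N$ is a direct summand of $M$ over $\A$. Hence every linear form on $N\otimes N$ extends to $M\otimes M$. This says that, modulo lower cells, every element of $\Bd[\la+\mu]^*$ is an $\A$-linear combination of products of elements of $\Bd[\la]^*$ and $\Bd[\mu]^*$.

\subsection{Related work}
Lusztig \cite[3.3]{Lu09} proved that $\OA$ itself is finitely generated. For affine embeddings of symmetric spaces over an algebraically closed field of characteristic $\ne2$, Bao and Song \cite[\S3.1]{BS} deduce the analogue of Theorem \ref{theo:main} from Grosshans' theorem on unipotent invariants \cite{Gr}.

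The proof of Theorem \ref{theo:main} in \cite[\S4]{CJ} determines the associated graded algebra of $\OA(P)$. It introduces the quantized coordinate rings of two basic affine spaces and realizes each as a quotient of the graded algebra. A computation with structure constants then identifies the graded algebra with the degree $0$ part of their tensor product. Finally, the two factors are shown to be finitely generated by applying \cite[27.1.7]{Lu93} to the based tensor product of two highest weight modules. We need none of these steps, and we use no result proved in \cite{CJ}. What we take from the theory of canonical bases is listed in Theorem \ref{theo:Lusztig}: the defining property of $\Bd$, and two results of Lusztig on cells that \cite{CJ} also quotes. None of them concerns the product of $\OA$.

Several ideas below come from earlier work. Arguing modulo lower terms of the dominance filtration, as \cite{CJ} does, goes back to Popov \cite{Po} and Grosshans \cite{Gr}. Producing generators by transposing a split injection is Lusztig's device \cite[1.13--1.15]{Lu09}. The statement of Lemma \ref{lem:summand} also appears there, deduced from \cite[27.1.7]{Lu93}; we obtain it from the cells instead. Lemmas \ref{lem:cell} and \ref{lem:rank-one} are an operator form of the cell structure of generalized $q$-Schur algebras, for which see Doty \cite{Do}, McGerty \cite[\S4.2]{Mc} and Doty--Giaquinto \cite{DG}. Our contribution is to apply this description directly to a tensor product, where it yields both the splitting and the required control of products.

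\subsection{Organization of the article}
The background is collected in \S\ref{sec:review}. The whole proof is in \S\ref{sec:finite}.

\subsection{Notations and conventions}
We follow \cite{Lu93}. The letters $\kappa,\la,\mu,\nu$ denote dominant weights. Recall that only finitely many dominant weights lie below a given one. We put $\Bd[\le\la]\coloneqq\bigcup_{\kappa\le\la}\Bd[\kappa]$, and we write $\OA_{\le\la}$ (resp.\ $\OA_{<\la}$) for the $\A$-span of the sets $\Bd[\kappa]^*$ with $\kappa\le\la$ (resp.\ $\kappa<\la$). Unadorned tensor products are over $\QQ(v)$. Subalgebras of $\OA$ contain the unit.

\section{Review of modified quantum groups and canonical bases}\label{sec:review}
\subsection{Modules and the quantized coordinate ring}
Let $\Ud$ be the modified quantized enveloping algebra over $\QQ(v)$, with idempotents $1_\zeta$ for $\zeta\in X$. Its integral form $\UA$ is the $\A$-span of $\Bd$. By a \emph{module} we mean a finite dimensional unital $\Ud$-module $V$. We write $u_V$ for the operator by which $u\in\Ud$ acts on $V$. Thus $(1_\zeta)_V$ is the projection onto the $\zeta$-weight space.

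Every module is a direct sum of simple highest weight modules $\La_\la$ \cite[\S\S6.2--6.3]{Lu93}. All weights of $\La_\la$ are $\le\la$. Its highest weight vector $\eta_\la$ generates a free $\A$-lattice $\LA_\la\coloneqq\UA\eta_\la$, whose $\la$-weight space is $\A\eta_\la$.

The structure constants $\hat m_c^{ab}\in\A$ of the coproduct, where $a,b,c\in\Bd$, define both the tensor product of modules and the product of $\OA$ (see \cite[1.5, 1.6 and \S3]{Lu09}):
\begin{equation}\label{eq:products}
c_{V\otimes V'}=\sum_{a,b\in\Bd}\hat m_c^{ab}\,a_V\otimes b_{V'},\qquad\qquad a^*b^*=\sum_{c\in\Bd}\hat m_c^{ab}\,c^*.
\end{equation}
The unit of $\OA$ is $1_0^*$.

\subsection{Contravariant forms}\label{subsec:forms}
Let $\rho$ be the anti-involution of the quantized enveloping algebra that fixes the Cartan part and satisfies $\rho(E_i)=v_i\tilde K_iF_i$ and $\rho(F_i)=v_i\tilde K_i^{-1}E_i$ \cite[19.1.1]{Lu93}. It induces an anti-involution of $\Ud$ that fixes each $1_\zeta$ and preserves $\UA$ \cite[3.7]{Lu95}. By a \emph{contravariant form} on a module we mean a nondegenerate symmetric bilinear form such that $(up,q)=(p,\rho(u)q)$ for all $u\in\Ud$. Each $\La_\la$ has one with $(\eta_\la,\eta_\la)=1$ \cite[19.1.2]{Lu93}.

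From $\Delta(E_i)=E_i\otimes1+\tilde K_i\otimes E_i$ and $\Delta(F_i)=F_i\otimes\tilde K_i^{-1}+1\otimes F_i$ we get
\[
\Delta(\rho(E_i))=\rho(E_i)\otimes1+\tilde K_i\otimes\rho(E_i),\qquad
\Delta(\rho(F_i))=\rho(F_i)\otimes\tilde K_i^{-1}+1\otimes\rho(F_i).
\]
Hence $\Delta\rho=(\rho\otimes\rho)\Delta$, and the tensor product of two contravariant forms is contravariant.

\subsection{The canonical basis and its cells}
\begin{theo}[Lusztig]\label{theo:Lusztig}
Let $\la,\mu,\nu\in X^+$.
\begin{enumerate}
\item The cell $\Bd[\nu]$ is finite, and $\Bd[0]=\{1_0\}$. The elements of $\Bd[\nu]$ act on $\La_\nu$ by linearly independent operators, and they act by zero on $\La_\kappa$ unless $\nu\le\kappa$.
\item For each $c\in\Bd[\nu]$ there are $x,y\in\UA$ such that $c-x1_\nu y$ lies in the span of the cells $\Bd[\kappa]$ with $\kappa>\nu$.
\item There is a vector $z\in\LA_\la\otimes_\A\LA_\mu$ such that the nonzero vectors $bz$, $b\in\Bd$, form an $\A$-basis of $\LA_\la\otimes_\A\LA_\mu$.
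\end{enumerate}
\end{theo}
\begin{proof}
For (1) see \cite[29.1.3--29.1.6]{Lu93}. Statement (2) is a weak form of \cite[Proposition 4.4]{Lu95}, in which $x1_\nu y=b_1^-1_\nu\sigma(b_2)^+$ for canonical basis elements $b_1,b_2$ of Lusztig's algebra $\mathbf f$. Statement (3) is the defining property of $\Bd$; see \cite[25.2.1]{Lu93} or \cite[1.9]{Lu09}. Here $z$ is the tensor product of a lowest and a highest weight vector. In those references the first factor is written as the twist of $\LA_{-w_0(\la)}$ by the involution $\omega$, which is isomorphic to $\LA_\la$ by \cite[21.1.2]{Lu93}.
\end{proof}

\section{Finite generation}\label{sec:finite}
\subsection{The action of the top cell}
Put $V_\nu\coloneqq\bigoplus_{\kappa\le\nu}\La_\kappa$, equipped with the orthogonal sum of the forms of \S\ref{subsec:forms}. For any module $V$, let $C_\nu(V)\subset\End(V)$ be the $\A$-span of the operators $c_V$ with $c\in\Bd[\nu]$.

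\begin{lem}\label{lem:cell}
Let $V$ be a module all of whose weights are $\le\nu$.
\begin{enumerate}
\item[(i)] We have $b_V=0$ for all $b\in\Bd\setminus\Bd[\le\nu]$.
\item[(ii)] If $V=V_\nu$, the operators $b_V$ with $b\in\Bd[\le\nu]$ are linearly independent over $\QQ(v)$.
\item[(iii)] $C_\nu(V)$ is the $\A$-span of the operators $(x1_\nu y)_V$ with $x,y\in\UA$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The module $V$ is a sum of modules $\La_\kappa$ with $\kappa\le\nu$, so Theorem \ref{theo:Lusztig}(1) applies.

(ii) Given a nontrivial relation, choose $\kappa$ minimal such that an element of $\Bd[\kappa]$ occurs in it. The terms from the other cells vanish on $\La_\kappa$. Restricting the relation to $\La_\kappa$ therefore contradicts Theorem \ref{theo:Lusztig}(1).

(iii) By (i) and Theorem \ref{theo:Lusztig}(2), each $c_V$ with $c\in\Bd[\nu]$ has the form $(x1_\nu y)_V$. Conversely, expand $u=x1_\nu y$ in the basis $\Bd$; the coefficients lie in $\A$. If $\kappa<\nu$, then $1_\nu$ kills $V_\kappa$, and so does $u$. By (i) and (ii) applied to $V_\kappa$, no element of $\Bd[\kappa]$ occurs in $u$. Now (i) gives $u_V\in C_\nu(V)$.
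\end{proof}

Let $V$ be a module with a contravariant form. For $p,q\in V$ define an operator of rank at most one by
\[
e_{p,q}\colon V\to V,\qquad w\mapsto(q,w)\,p.
\]
For an $\A$-submodule $L\subset V$, let $\E(L)$ be the $\A$-span of the $e_{p,q}$ with $p,q\in L$. Since the form is nondegenerate, $p\otimes q\mapsto e_{p,q}$ is an isomorphism $V\otimes V\cong\End(V)$. So if $(p_i)$ is an $\A$-basis of $L$, then $(e_{p_i,p_j})$ is an $\A$-basis of $\E(L)$.

\begin{lem}\label{lem:rank-one}
Let $V$ be a module with a contravariant form. Suppose that its weights are $\le\nu$ and that its $\nu$-weight space is spanned by a vector $\eta$ with $(\eta,\eta)=1$. Then $C_\nu(V)=\E(\UA\eta)$.
\end{lem}
\begin{proof}
The operator $(1_\nu)_V$ is a self-adjoint projection onto $\QQ(v)\eta$, so it equals $e_{\eta,\eta}$. Hence $(x1_\nu y)_V=e_{x\eta,\,\rho(y)\eta}$ for all $x,y\in\UA$. As $\rho(\UA)=\UA$, the result follows from Lemma \ref{lem:cell}(iii).
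\end{proof}

\subsection{Products of dual canonical basis elements}
In this subsection we fix $\la,\mu\in X^+$ and put
\[
\nu\coloneqq\la+\mu,\qquad V\coloneqq V_\la\otimes V_\mu,\qquad \eta\coloneqq\eta_\la\otimes\eta_\mu,\qquad M\coloneqq\LA_\la\otimes_\A\LA_\mu,\qquad N\coloneqq\UA\eta,
\]
so that $N\subset M\subset V$. With the product form, $V$ satisfies the hypotheses of Lemma \ref{lem:rank-one}.

\begin{lem}\label{lem:summand}
The $\A$-module $N$ is spanned by a subset of an $\A$-basis of $M$.
\end{lem}
\begin{proof}
Take $z$ as in Theorem \ref{theo:Lusztig}(3). Then $M=\UA z$ and $1_\nu M=\A\eta$. By Lemma \ref{lem:cell}(iii),
\[
N=\UA\,1_\nu M=\UA\,1_\nu\,\UA\,z=\sum_{c\in\Bd[\nu]}\A\,cz.
\]
The nonzero vectors $cz$ belong to the basis of Theorem \ref{theo:Lusztig}(3).
\end{proof}

\begin{prop}\label{prop:product}
We have $\OA_{\le\la}\cdot\OA_{\le\mu}\subset\OA_{\le\nu}$. Moreover, $\OA_{\le\nu}$ is spanned over $\A$ by $\OA_{<\nu}$ and the products $a^*b^*$ with $a\in\Bd[\la]$ and $b\in\Bd[\mu]$.
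\end{prop}
\begin{proof}
Abbreviate $a_{V_\la}\otimes b_{V_\mu}\in\End(V)$ to $a\otimes b$. By \eqref{eq:products} and Lemma \ref{lem:cell}(i),
\begin{equation}\label{eq:action}
d_V=\sum_{a\in\Bd[\le\la],\ b\in\Bd[\le\mu]}\hat m_d^{ab}\,a\otimes b,\qquad\forall d\in\Bd.
\end{equation}
The operators $a\otimes b$ in this sum are linearly independent by Lemma \ref{lem:cell}(ii). If $d\notin\Bd[\le\nu]$, then $d_V=0$, so all the coefficients in \eqref{eq:action} vanish. This is the first assertion.

Now apply Lemma \ref{lem:rank-one} to $V_\la$, to $V_\mu$ and to $V$. Since $e_{p,q}\otimes e_{p',q'}=e_{p\otimes p',\,q\otimes q'}$, we get
\begin{equation}\label{eq:lattices}
\bigoplus_{a\in\Bd[\la],\ b\in\Bd[\mu]}\A\,(a\otimes b)=\E(M)\ \supset\ \E(N)=\bigoplus_{d\in\Bd[\nu]}\A\,d_V.
\end{equation}
The last sum is direct by Theorem \ref{theo:Lusztig}(1), because $V$ has a summand isomorphic to $\La_\nu$. The inclusion in \eqref{eq:lattices} shows that for $d\in\Bd[\nu]$, only pairs in $\Bd[\la]\times\Bd[\mu]$ contribute to \eqref{eq:action}.

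By Lemma \ref{lem:summand}, $\E(N)$ is spanned by a subset of an $\A$-basis of $\E(M)$. So for any $c\in\Bd[\nu]$, the linear form $d_V\mapsto\delta_{c,d}$ on $\E(N)$ extends to an $\A$-linear map $h\colon\E(M)\to\A$. Put
\[
f\coloneqq\sum_{a\in\Bd[\la],\ b\in\Bd[\mu]}h(a\otimes b)\,a^*b^*\in\OA_{\le\nu}.
\]
For $d\in\Bd[\nu]$, the coefficient of $d^*$ in $f$ is
\[
\sum_{a\in\Bd[\la],\ b\in\Bd[\mu]}\hat m_d^{ab}\,h(a\otimes b)=h(d_V)=\delta_{c,d}.
\]
Therefore $c^*-f\in\OA_{<\nu}$, which proves the second assertion.
\end{proof}

\subsection{The finiteness theorem}
\begin{cor}\label{cor:finite}
Let $P\subset X^+$ be a downward closed submonoid generated by $\la_1,\dotsc,\la_m$. For every commutative $\A$-algebra $R$, the $R$-module ${}_R\bfO(P)$ is the subalgebra of ${}_R\bfO$ generated by the finite set $\bigcup_{j=1}^m\Bd[\la_j]^*$.
\end{cor}
\begin{proof}
Since $\OA(P)$ is spanned by part of a basis of $\OA$, the general case follows from the case $R=\A$ by base change. As $P$ is downward closed, $\OA(P)=\sum_{\nu\in P}\OA_{\le\nu}$. This is a subalgebra by Proposition \ref{prop:product}, so it contains the subalgebra $D$ generated by $\bigcup_j\Bd[\la_j]^*$. We claim that
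\begin{equation}\label{eq:claim}
\OA_{\le\nu}=(D\cap\OA_{\le\nu})+\OA_{<\nu},\qquad\forall\nu\in P.
\end{equation}

We use induction on the number of terms in an expression of $\nu$ as a sum of the $\la_j$. For $\nu=0$ the claim holds because $\Bd[0]^*$ consists of the unit. Suppose that it holds for $\la$, and let $\nu=\la+\la_j$. Given $a\in\Bd[\la]$ and $b\in\Bd[\la_j]$, write $a^*=f+g$ with $f\in D\cap\OA_{\le\la}$ and $g\in\OA_{<\la}$. The first assertion of Proposition \ref{prop:product} gives
\[
fb^*\in D\cap\OA_{\le\nu},\qquad gb^*\in\sum_{\kappa<\la}\OA_{\le\kappa+\la_j}\subset\OA_{<\nu}.
\]
Thus $a^*b^*$ lies in the right-hand side of \eqref{eq:claim}, and the second assertion yields \eqref{eq:claim} for $\nu$.

Finally, suppose that $\OA_{\le\nu}\not\subset D$ for some $\nu\in P$, and take a minimal such $\nu$. Every dominant $\kappa<\nu$ lies in $P$, so $\OA_{<\nu}\subset D$. This contradicts \eqref{eq:claim}. Hence $D=\OA(P)$.
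\end{proof}

\begin{rem}
The three auxiliary algebras of \cite[\S4.2]{CJ} were not needed above, but their finite generation also follows from Proposition \ref{prop:product}. For the associated graded algebra $\bigoplus_{\la\in P}\OA_{\le\la}/\OA_{<\la}$ this is immediate.

Next, give $b^*$ degree $\zeta$ when $b\in\Ud1_\zeta$. This is an algebra grading of $\OA$ \cite[1.4, 1.5]{Lu09}. The elements of $\Bd[\kappa]^*$ have degrees $\le\kappa$, because those of $\Bd[\kappa]$ act nontrivially on $\La_\kappa$. Let $H_\la$ be the degree $\la$ part of $\OA_{\le\la}$. Taking degree $\la+\mu$ parts in Proposition \ref{prop:product} gives $H_\la H_\mu=H_{\la+\mu}$. So $\bigoplus_{\la\in P}H_\la$ is a subalgebra generated by the finite rank $\A$-modules $H_{\la_j}$. By \cite[4.4, 4.5]{Lu95}, it is the algebra denoted $\OA_{G/U}(P)$ in \cite{CJ}. The grading defined by $b\in1_\zeta\Ud$ handles $\OA_{U^-\backslash G}(P)$ in the same way. All three statements pass to $R$ by base change.
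\end{rem}

\begin{thebibliography}{Lu09}

\bibitem[BS]{BS} H.~Bao and J.~Song, \emph{Dual canonical bases and embeddings of symmetric spaces}, arXiv:2505.01173.

\bibitem[CJ]{CJ} J.~Chi and S.~Jacques, \emph{Quantized integral models of reductive monoids}, arXiv preprint, October 2026.

\bibitem[CJ2]{CJ2} J.~Chi and S.~Jacques, \emph{Reductive monoids over general base}, arXiv:2607.00322.

\bibitem[Do]{Do} S.~Doty, \emph{Presenting generalized $q$-Schur algebras}, Represent. Theory \textbf{7} (2003), 196--213.

\bibitem[DG]{DG} S.~Doty and A.~Giaquinto, \emph{Cellular bases of generalized $q$-Schur algebras}, arXiv:1012.5983.

\bibitem[Gr]{Gr} F.~D.~Grosshans, \emph{Contractions of the actions of reductive algebraic groups in arbitrary characteristic}, Invent. Math. \textbf{107} (1992), 127--133.

\bibitem[Lu93]{Lu93} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math. \textbf{110}, Birkh\"auser, 1993.

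\bibitem[Lu95]{Lu95} G.~Lusztig, \emph{Quantum groups at $v=\infty$}, in: Functional analysis on the eve of the 21st century, Vol.~1, Progr. Math. \textbf{131}, Birkh\"auser, 1995, 199--221.

\bibitem[Lu09]{Lu09} G.~Lusztig, \emph{Study of a $\mathbf Z$-form of the coordinate ring of a reductive group}, J. Amer. Math. Soc. \textbf{22} (2009), 739--769.

\bibitem[Mc]{Mc} K.~McGerty, \emph{Generalized $q$-Schur algebras and quantum Frobenius}, arXiv:math/0511697.

\bibitem[Po]{Po} V.~L.~Popov, \emph{Contraction of the actions of reductive algebraic groups}, Math. USSR-Sb. \textbf{58} (1987), 311--335.

\end{thebibliography}
\end{document}
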